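\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aff}{Aff}

\title[Linearity of graphs of cubulated hyperbolic groups]{On linearity of graphs of cubulated hyperbolic groups with virtually cyclic edge groups}
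\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ split as a finite graph of cubulated hyperbolic groups with virtually cyclic edge groups. We show that $G$ is linear if and only if it is residually finite, if and only if its Baumslag-Solitar subgroups are residually finite. We also find the primes $p$ for which $G$ is virtually residually $p$-finite. This proves a conjecture of Abgrall and Munro for hyperbolic vertex groups and answers their question on linearity. Along the way, we remove the divisibility condition from the Malnormal Special Quotient Theorem when the peripheral subgroups are virtually cyclic.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{linear} if it embeds in $\GL_d$ of a field for some $d$. By a theorem of Malcev, finitely generated linear groups are residually finite. The converse fails in general, and neither property survives amalgamation along cyclic subgroups. The basic obstruction is the Baumslag-Solitar group $BS(m,n)=\gen{a,t\mid ta^mt^{-1}=a^n}$, which is not residually finite when $1$, $|m|$, $|n|$ are distinct.

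Abgrall and Munro \cite{AM} proved that for finite graphs of free groups with cyclic edge groups, such subgroups are the only obstruction to residual finiteness. An equivalent obstruction is a \emph{very unbalanced} element. This is an infinite-order element $g$ satisfying a relation $hg^mh^{-1}=g^n$ with $1,|m|,|n|$ distinct, where $hgh^{-1}\neq g^{n/m}$ if $m\mid n$, and $hg^{m/n}h^{-1}\neq g$ if $n\mid m$. They asked which of these groups are linear. They also conjectured that their criterion remains valid for special vertex groups, having hyperbolic special groups in view.

We call a hyperbolic group \emph{cubulated} if it acts properly and cocompactly on a $\cat$ cube complex. By work of Agol and Wise \cite{Agol,WiseBook}, these are exactly the virtually compact special hyperbolic groups. Our main result settles both problems in this class.

\begin{mthm}\label{A}
Let $G$ be the fundamental group of a finite graph of cubulated hyperbolic groups with virtually cyclic edge groups. The following are equivalent:
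\begin{enumerate}
\item Every Baumslag-Solitar subgroup of $G$ is residually finite.
\item $G$ is residually finite.
\item $G$ embeds in $\GL_d(\RR)$ for some $d$.
\end{enumerate}
If $G$ is torsion-free, they are also equivalent to:
\begin{enumerate}
\item[(4)] $G$ has no very unbalanced element.
\end{enumerate}
When \textup{(1)--(3)} hold and $p$ is a prime, $G$ is virtually residually $p$-finite if and only if it contains no $BS(1,n)$ with $p\mid n$.
\end{mthm}

To our knowledge, linearity is new even for free vertex groups. The conjecture is printed in \cite{AM} without the word ``hyperbolic'', and in that form it is false (Remark~\ref{sharp}).

Several cases of Theorem~\ref{A} were known. Besides \cite{AM}, Levitt \cite{Levitt} proved $(1)\Leftrightarrow(2)$ for graphs of infinite cyclic groups, and Wang \cite{Wang} characterized linearity for graphs of infinite virtually cyclic groups. If $G$ is hyperbolic, then it is virtually special, hence linear \cite{HsuWise,WiseBook}. This approach is unavailable once $G$ contains $BS(1,2)$, since some elements of the vertex groups must then act unipotently in every representation. In neighboring classes, Wu and Ye \cite{WY} recently proved linearity of $3$-manifold groups, Wise \cite{WiseTub} proved linearity of residually finite tubular groups, and Douba and Tsouvalas \cite{DT} proved linearity of many doubles.

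There is also a difficulty specific to non-free vertex groups. In a finite quotient of $BS(1,n)$, the order of $a$ is prime to $n$. The Malnormal Special Quotient Theorem \cite{WiseBook} only supplies quotients in which given elements have orders \emph{divisible} by some uncontrolled constant. We remove this restriction.

\begin{mthm}\label{B}
Let $H$ be a cubulated hyperbolic group, and let $P_1,\dots,P_q$ be pairwise non-conjugate maximal two-ended subgroups.
\begin{enumerate}
\item $H$ acts cocompactly on a $\cat$ cube complex with finite edge stabilizers, so that the infinite vertex stabilizers are exactly the conjugates of the $P_i$.
\item There is a finite set $F\subset H\setminus\{1\}$ such that, for all finite-index subgroups $N_i\lhd P_i$ disjoint from $F$, the group $H/\gen{\gen{N_1,\dots,N_q}}$ is hyperbolic and cubulated.
\end{enumerate}
\end{mthm}

The action in (1) is relatively geometric in the sense of Einstein and Groves \cite{EG}, and the passage from (1) to (2) is a simple instance of the method of Groves and Manning \cite{GM23}. Cubical small-cancellation theory \cite{WiseBook,FW} gives results like (2) when the relators have short overlaps with hyperplanes. The point of Theorem~\ref{B} is that the $P_i$ may virtually stabilize hyperplanes of the given cubulation, and that $H$ may have torsion. Our walls are assembled from pieces of hyperplanes, in the spirit of the bent hyperplanes of Fioravanti and Hagen \cite{FH}. Our representations are modeled on the Tits representation of a right-angled Coxeter group. We prove faithfulness by computing a leading coefficient, an idea of Shalen \cite{Shalen} that is also used in \cite{DT,WiseTub}.

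In Section~2 we collect the results we quote, and we refine the splitting of $G$ so that the commensurators of edge groups become vertex groups.

In Section~3 we show that each such commensurator either has a very restricted structure or contains a non residually finite Baumslag-Solitar subgroup.

In Section~4 we construct walls in a cubulated hyperbolic group and prove Theorem~\ref{B}.

In Section~5 we glue the resulting cube complexes together, build a representation of $G$ from reflections in their hyperplanes, and prove Theorem~\ref{A}.

\section{Background}

\subsection{Cube complexes and hyperbolic groups}

Distances and geodesics in a $\cat$ cube complex are taken in the $1$-skeleton. The carrier of a hyperplane $V$ is denoted $N(V)$; it is convex. A hyperplane is \emph{adjacent} to the vertices of its carrier. Two distinct hyperplanes \emph{osculate} if they do not cross and are adjacent to a common vertex. Distinct hyperplanes that do not cross, and are not separated by a third, osculate. Two edges at a vertex that are dual to crossing hyperplanes span a square.

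Let $H$ be a hyperbolic group acting properly and cocompactly on a $\cat$ cube complex $X$. Every quasiconvex subgroup acts cocompactly on a convex subcomplex \cite{Haglund}. Every infinite-order element has a power preserving a geodesic line. We also use the following standard fact, which we call \emph{bounded overlap}. Let $K,K'\subset X$ be cocompact under quasiconvex subgroups $C,C'$. As $h$ ranges over the elements for which $C\cap hC'h^{-1}$ is finite, the nearest-point projection of $K$ to $hK'$ has uniformly bounded diameter. For each $r$, so does the intersection of the $r$-neighborhoods of $K$ and $hK'$.

\subsection{Separability and Dehn filling}

A cubulated hyperbolic group is virtually compact special \cite{Agol}. Hence it is virtually torsion-free and its quasiconvex subgroups are separable \cite{HW}. Minasyan's theorem on products \cite{Minasyan} then gives the following.

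\begin{thm}\label{sep}
Let $H$ be a cubulated hyperbolic group. Let $\Pi$ be a finite union of sets $g_0C_1g_1\cdots C_ng_n$, with $g_j\in H$ and each $C_j$ a quasiconvex subgroup. If $1\notin\Pi$, then some finite-index normal subgroup of $H$ is disjoint from $\Pi$.
\end{thm}

Let $\cP=\{P_1,\dots,P_q\}$ be pairwise non-conjugate maximal two-ended subgroups of a hyperbolic group $H$. Distinct conjugates of members of $\cP$ have finite intersection, and $H$ is hyperbolic relative to $\cP$ \cite{Bowditch}. An infinite-order element is \emph{peripheral} if it lies in a conjugate of some $P_i$. A subgroup is \emph{transverse} if it is quasiconvex and contains no peripheral element.

A \emph{filling} is a quotient $\overline H=H/N$, where $N$ is the normal closure of finite-index subgroups $N_i\lhd P_i$. A statement holds for \emph{long} fillings if it holds whenever the $N_i$ avoid a suitable finite subset of $H\setminus\{1\}$.

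\begin{thm}\label{fill}
\begin{enumerate}
\item Fix a finite subset of $H\setminus\{1\}$. For long fillings, $N$ avoids this subset, $N\cap P_i=N_i$, and $\overline H$ is hyperbolic.
\item Fix a transverse subgroup. For long fillings, its image in $\overline H$ is quasiconvex.
\item Fix $\Pi=g_0C_1g_1\cdots C_ng_n$ with $1\notin \Pi$, where each $C_j$ is transverse or is a finite-index subgroup of some $P_i$. For long fillings such that $N_i\leq C_j$ whenever $C_j$ has finite index in $P_i$, we have $N\cap\Pi=\varnothing$.
\end{enumerate}
\end{thm}

Part (1) is due to Osin \cite{Osin}. Parts (2) and (3) are special cases of results on full relatively quasiconvex subgroups. For (2) see \cite[Proposition~4.5]{GM21}, which extends \cite[Proposition~4.3]{AGM}. For (3) see \cite[Theorem~6.4, arXiv numbering]{GM23}, with the excluded sets $S_i$ empty.

\subsection{Graphs of groups}\label{bipartite}

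Let $G$ be as in Theorem~\ref{A}. The fundamental group of a finite graph of cubulated hyperbolic groups with finite edge groups is hyperbolic and cubulated: subdivide so that finite subgroups fix vertices, and join copies of the cube complexes by edges in the pattern of the Bass-Serre tree. We may therefore collapse the edges with finite groups, and assume that all edge groups are two-ended.

For each vertex group $H_v$, let $\cP_v$ represent the conjugacy classes of maximal two-ended subgroups containing an incident edge group. For each $P\in\cP_v$, add a new vertex with group $P$, joined to $v$ by an edge with group $P$. Reattach the old edges to the new vertices. The new vertices and old edges form a subgraph. Collapse each of its components to a point.

The result is a bipartite splitting of $G$. Its \emph{black} vertex groups are the $H_v$, and the edge groups at $H_v$ are the members of $\cP_v$, each occurring once. Each \emph{white} vertex group splits as a finite graph of two-ended groups with two-ended edge groups, and its incident edge groups are the vertex groups of that splitting. We write $T$ for the Bass-Serre tree of the bipartite splitting. Stabilizers of distinct edges at a black vertex of $T$ have finite intersection.

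\section{Commensurators and Baumslag-Solitar subgroups}

In this section, $B$ is the fundamental group of a finite graph of two-ended groups with two-ended edge groups. Its Bass-Serre tree is locally finite, and all vertex stabilizers are commensurable.

\begin{defi}
The group $B$ is \emph{tame of modulus $n\geq1$} if it has a normal subgroup $\Lambda\cong\ZZ[1/n]$ such that $B/\Lambda$ is virtually free and $\Lambda$ meets each vertex group in a subgroup of finite index. When $n\geq 2$, we also require that $B$ be an ascending HNN-extension of a two-ended group and contain $BS(1,n)$ or $BS(1,-n)$.
\end{defi}

For torsion-free $B$, the next result is due to Levitt \cite{Levitt}. We give an argument that allows torsion.

\begin{pro}\label{tame}
Either $B$ is tame, or it contains $BS(m,n)$ for distinct integers $m,n>1$.
\end{pro}

\begin{proof}
Let $a$ be an infinite-order element fixing a vertex $v$. Each $g\in B$ satisfies $ga^rg^{-1}=a^{\pm s}$ for some $r,s>0$. Then $\Delta(g)=s/r$ defines a homomorphism $B\to\QQ_{>0}$, independent of $a$ and trivial on vertex stabilizers.

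Suppose $\Delta$ is trivial. As $B$ is finitely generated, a power of $a$ generates a normal subgroup $\Lambda$. The quotient acts on the fixed tree of $\Lambda$ with finite stabilizers of bounded order, so $B$ is tame of modulus $1$. Assume from now on that $\Delta$ is non-trivial. Then $B$ fixes no vertex. It preserves no line either, since the pointwise stabilizer of that line would be a two-ended normal subgroup.

Suppose $B$ fixes an end. Then $B$ is an ascending HNN-extension of a vertex stabilizer $E$, with $tEt^{-1}\leq E$. Let $x\in E$ map to a generator of the translation subgroup in the quotient $\ZZ$ or $D_\infty$ of $E$. The image of $txt^{-1}$ is a multiple of this generator, so $n=\Delta(t)$ is an integer, and $n\geq2$. Replace $a$ by a power of $x$ such that $\gen a\lhd E$ and $tat^{-1}=a^{\pm n}$. Then $\gen{a,t}\cong BS(1,\pm n)$, and $\Lambda=\bigcup_{j\geq0}t^{-j}\gen at^j\cong\ZZ[1/n]$ is normal in $B$. Each $t^{-j}Et^j$ has image of order at most $[E:\gen a]$ in $B/\Lambda$. Hence $B/\Lambda$ is virtually cyclic and $B$ is tame.

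In the remaining case the action is irreducible. Choose $t$ with $\Delta(t)\neq1$; it is hyperbolic. After passing to powers of $t$ and $a$, we have $ta^rt^{-1}=a^s$ with $r\neq s$ positive and coprime. Taking a commutator in a Schottky subgroup gives a hyperbolic $h$ with $\Delta(h)=1$ that shares no end with $t$. For large $k$, put
\[u=t^kh^kt^{-2k}h^kt^kh^k.\]
This element is hyperbolic and $\Delta(u)=1$. Let $u^\pm$ be its ends. By ping-pong, the ray $[v,u^+)$ passes within a distance independent of $k$ of both $t^kv$ and $t^kh^kt^{-2k}v$.

There is $j>0$ with $ua^ju^{-1}=a^{\pm j}$, so $a^j$ fixes $u^\pm$. Let $\gen{a^\mu}$, with $\mu>0$, be the stabilizer of $u^+$ in $\gen a$. For large $i$, the elements $u^{-i}a^\mu u^i$ fix a given vertex on the axis of $u$, and are $j$-th roots of $a^{\pm\mu j}$. An infinite-order element of a two-ended group has finitely many $j$-th roots. Hence $a^\mu$ commutes with some $u^{L}$, $L>0$, and so fixes $u^-$. By symmetry, $\gen{a^\mu}$ is also the stabilizer of $u^-$ in $\gen a$.

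Let $M=[\Stab(v):\gen a]!$. If $a^i$ fixes $gv$, then $(g^{-1}a^ig)^M\in\gen a$, so $iM/\Delta(g)$ is an integer. The element $a^\mu$ fixes the ray $[v,u^+)$. Since valences are bounded, $a^{\mu M'}$ fixes $t^kv$ and $t^kh^kt^{-2k}v$ for some $M'$ independent of $k$. Thus $(rs)^k$ divides $\mu MM'$. Taking $k$ large, we get $\mu=rJ$ with $rs\mid J$.

Let $\gen{a^{\mu'}}$ be the stabilizer of $tu^+$ in $\gen a$. Now $a^{si}$ fixes $tu^+$ if and only if $a^{ri}$ fixes $u^+$, that is, if and only if $J\mid i$. So $\mu'/\gcd(\mu',s)=J$. Every prime factor of $s$ divides $J$, which forces $\mu'=sJ$.

Put $b=tu^{iL}$, so that $ba^{rJ}b^{-1}=a^{sJ}$. As $i\to\infty$, we have $bv\to tu^+$ and $b^{-1}v\to u^-$. The $\gen a$-orbits of these two ends have different sizes $sJ$ and $rJ$, so they are disjoint. For large $i$, it follows that the segments $[v,a^ebv]$ and $[v,a^{e'}b^{-1}v]$, with $0\leq e<sJ$ and $0\leq e'<rJ$, pairwise overlap in less than half their length. The same bound holds for any exponents that are distinct modulo $sJ$, respectively $rJ$. Hence every word in $a,b$ that contains $b^{\pm1}$ and is Britton-reduced in $BS(rJ,sJ)$ moves $v$. Therefore $\gen{a,b}\cong BS(rJ,sJ)$.
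\end{proof}

\section{Cubulating relative to two-ended subgroups}\label{walls}

Let $H$ and $\cP=\{P_1,\dots,P_q\}$ be as in Theorem~\ref{B}, and let $H$ act properly and cocompactly on a $\cat$ cube complex $X$. Choose convex $P_i$-cocompact subcomplexes $A_i\subset X$, and infinite cyclic normal subgroups $\gen{w_i}\lhd P_i$. An \emph{axis} is a translate of some $A_i$, and $\cA$ is the set of axes. Each axis has two ends, and its stabilizer is a conjugate of some $P_i$.

\subsection{Walls and characters}

\begin{defi}
For a set $U$ of vertices of $X$, let $\partial U$ be the set of edges with exactly one endpoint in $U$, and let $S_U$ be the stabilizer of $U$. We call $U$ a \emph{wall} if $S_U$ is quasiconvex and $\partial U$ is a non-empty finite union of $S_U$-orbits. Its \emph{sides} are $U$ and its complement. The wall is \emph{transverse} if $S_U$ is transverse.

A wall $U$ \emph{cuts} an axis $A$ if $S_U\cap\Stab(A)$ is finite, so that only finitely many edges of $A$ lie in $\partial U$, and the two ends of $A$ are on different sides. A hyperplane cuts $A$ if its halfspaces do.
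\end{defi}

Every axis is cut by a hyperplane. Indeed, it contains a geodesic line invariant under a peripheral element. A hyperplane crossing this line does so only once, so no power of that element stabilizes it.

Let $U$ be a wall, $H'\lhd H$ a finite-index normal subgroup, and $x_0$ a base vertex. For vertices $x$ and for $h\in H'$, define
\[\psi_U(x)=\sum_{U'\in H'U}\big(\mathbf 1_{U'}(x)-\mathbf 1_{U'}(x_0)\big),\qquad \chi_U(h)=\psi_U(hx_0).\]
The sum is finite, $\chi_U\colon H'\to\ZZ$ is a homomorphism, and $\psi_U(hx)=\psi_U(x)+\chi_U(h)$. The function $\psi_U$ is constant on any connected subgraph containing no edge of $H'\partial U$. Also $\chi_{gU}(ghg^{-1})=\chi_U(h)$ for $g\in H$.

\begin{lm}\label{count}
Suppose $U$ cuts $A_i$. There is a finite union $\Pi$ of double cosets $\gen{w_i}gS_U$, with $1\notin\Pi$, such that if $H'\cap\Pi=\varnothing$ and $w_i^k\in H'$ with $k>0$, then $\chi_U(w_i^k)$ is a non-zero divisor of $k$.
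\end{lm}

\begin{proof}
Write $w=w_i$. The elements $h$ for which $h\partial U$ contains an edge of $A_i$ form finitely many double cosets $\gen wgS_U$. Let $\Pi$ be the union of those different from $\gen wS_U$. If $H'\cap\Pi=\varnothing$, the only members of $H'U$ with a boundary edge in $A_i$ are the distinct walls $w^jU$ with $w^j\in H'S_U$. These $j$ form a subgroup $j_0\ZZ$ containing $k$. For a vertex $x\in A_i$, the sum computing $\psi_U(w^kx)-\psi_U(x)$ telescopes to $\pm k/j_0$.
\end{proof}

\subsection{Sparse families of hyperplanes}

The essential feature of the next lemma is that $m$ does not depend on $D$.

\begin{lm}\label{sparse}
There is an integer $m$ with the following property. Let $D>0$, let $\Omega$ be a finite set of vertices, and let $V_0$ be a hyperplane with $N(V_0)\cap\Omega=\varnothing$. Then there is a family $\cS$ of hyperplanes, containing $V_0$ and invariant under a finite-index subgroup of $H$, such that:
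\begin{enumerate}
\item Every axis is cut by a member of $\cS$.
\item Every ball of radius $D$ meets the carriers of at most $m$ members of $\cS$.
\item No carrier of a member of $\cS$ meets $\Omega$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $V_i$ be a hyperplane cutting $A_i$. By bounded overlap, we can translate a halfspace of $V_i$ by a power of $w_i$ to get a wall $U$ that cuts $A_i$ and has no boundary edge in $N(V_i)$. The elements $h$ such that $h\partial U$ has an edge in $N(V_i)$ form finitely many double cosets $\Stab(V_i)gS_U$, none containing $1$. By Theorem~\ref{sep} and Lemma~\ref{count}, there is a finite-index $H_0\lhd H$ such that, for each $i$, the resulting $\chi_U\colon H_0\to\ZZ$ vanishes on $H_0\cap\Stab(V_i)$ but not on $H_0\cap\gen{w_i}$. Let $m-1$ be the number of $H_0$-orbits of axes.

Now let $D,\Omega,V_0$ be given. By Theorem~\ref{sep}, there is a finite-index $H_1\lhd H$ inside $H_0$ such that distinct hyperplanes in the same $H_1$-orbit have carriers more than $2D$ apart, and $H_1N(V_0)$ misses $\Omega$.

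Fix an axis $A$. By conjugation, we have a hyperplane $V$ cutting $A$, an infinite-order $c\in H_1\cap\Stab(A)$, and a homomorphism $\chi\colon H_0\to\ZZ$ that vanishes on $H_0\cap\Stab(V)$, with $e=\chi(c)>0$. Define $\chi$ on the orbit $H_0V$ by $\chi(hV)=\chi(h)$. Pairs $V',V''\in H_0V$ with carriers within $2D$ fall into finitely many $H_0$-orbits. So there is $M$ bounding $|\chi(V')-\chi(V'')|$ for all such pairs, and also bounding $|\chi(V')|$ whenever $N(V')$ meets $\Omega$. Let $O_1,\dots,O_s$ be the $H_1$-orbits in $H_0V$, put $L=M+e$, and let
\[\cS_A=\bigcup_{j=1}^s\big\{V'\in O_j:\ \chi(V')\in[jL,jL+e)+(s+1)L\ZZ\big\}.\]
This family is invariant under $H_1\cap\chi^{-1}((s+1)L\ZZ)$, and its carriers miss $\Omega$. Its carriers are pairwise more than $2D$ apart: within one $O_j$ by the choice of $H_1$, and otherwise by the choice of $M$.

For $h\in H_0$, the hyperplanes $hc^nV$, $n\in\ZZ$, all cut $hA$ and lie in a single $O_j$. Their $\chi$-values form an arithmetic progression of step $e$, so one of them belongs to $\cS_A$. Let $\cS$ be the union of $H_1V_0$ and the $\cS_A$, over representatives $A$ of the $H_0$-orbits of axes.
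\end{proof}

Fix this $m$, and let $\cA_0$ be either $\cA$ or $\varnothing$. Let $\delta$ be an integer such that geodesic triangles in $X$ are $\delta$-thin, and put $r=4m\delta+1$.

\begin{defi}
Given a family $\cS$ of hyperplanes, a \emph{piece} is a carrier of a member of $\cS$ or an axis in $\cA_0$. Form a graph $Z$ from the disjoint union of the $1$-skeleta of the pieces as follows. Whenever $x,x'$ are vertices of distinct pieces, at least one a carrier, and $d_X(x,x')\leq r$, join them by an arc of length $r$, called a \emph{bridge}. Sending bridges to geodesics gives a $1$-Lipschitz map $Z\to X$.
\end{defi}

Since pieces are convex in $X$, they embed isometrically in $Z$.

\begin{lm}\label{chain}
There are constants $D$ and $\lambda\geq 1$, independent of $\cS$, with the following property. If every ball of radius $D$ meets at most $m$ carriers of members of $\cS$, then geodesics of $Z$ map to $(\lambda,\lambda)$-quasigeodesics of $X$.
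\end{lm}

\begin{proof}
Let $x,y$ be vertices of pieces with $d_Z(x,y)\leq D$. Among the geodesics of $Z$ joining them, take one with the fewest bridges. It visits each piece at most once. It visits at most $m$ carriers, and never two axes in succession. So it consists of at most $2m+1$ segments in pieces and at most $2m$ bridges. Together with a geodesic $[x,y]$ of $X$, its image is a geodesic polygon with at most $4m+2$ sides. Each vertex of a side is thus within $r$ of a vertex of another side.

Let $\sigma$ be a side lying in a piece. The vertices of $\sigma$ within $r$ of $[x,y]$ form a set of diameter at most $d_X(x,y)+2r$. Those within $r$ of a given bridge form a set of diameter at most $3r$. Let $\sigma'$ be a side in another piece. If both pieces are axes, bounded overlap controls the diameter of the set of vertices of $\sigma$ within $r$ of $\sigma'$. Otherwise each such vertex is joined to $\sigma'$ by a bridge. As our path is geodesic in $Z$, that vertex lies within $r$ of an endpoint of $\sigma$.

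Hence $|\sigma|\leq d_X(x,y)+c_1$, and $d_Z(x,y)\leq(2m+1)d_X(x,y)+c_2$, where $c_1,c_2$ do not depend on $D$ or $\cS$. So geodesics of $Z$ map to local quasigeodesics at scale $D-2r$, with constants independent of $D$. For $D$ large, the local-to-global principle \cite[Chapter~3]{CDP} gives the result.
\end{proof}

\subsection{Building the walls}

\begin{pro}\label{mainwalls}
Let $\cA_0$ be $\cA$ or $\varnothing$. There is an $H$-invariant family $\cW$ of transverse walls, with finitely many orbits, such that:
\begin{enumerate}
\item For all $U\in\cW$ and $A\in\cA_0$, one side of $U$ meets $A$ in a finite set.
\item If an oriented geodesic line $\gamma$ lies in no bounded neighborhood of a member of $\cA_0$, then some $U\in\cW$ contains a positive subray of $\gamma$ and is disjoint from a negative subray.
\end{enumerate}
\end{pro}

\begin{proof}
Let $D,\lambda$ be as in Lemma~\ref{chain}. Let $\eta$ bound the Hausdorff distance between a $(\lambda,\lambda)$-quasigeodesic and any geodesic with the same endpoints.

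There is $\ell$ such that each $\gamma$ as in (2) contains a segment $I$ of length $\ell$ whose endpoints are not both within $\eta$ of a single member of $\cA_0$. Indeed, otherwise each segment of length $\ell$ lies within $\eta+2\delta$ of such an axis. For $\ell$ large, bounded overlap forces consecutive segments to use the same axis, contrary to the assumption on $\gamma$.

Let $o$ be the initial vertex of $I$, and let $\Omega$ be the ball about $o$ of radius $\eta+\lambda(\ell+2\eta+\lambda)+r$. Let $V_0$ be the first hyperplane crossed by $\gamma$ after $o$ whose carrier misses $\Omega$. Boundedly many carriers meet $\Omega$, so there are finitely many $H$-orbits of triples $(o,I,V_0)$. It suffices to build, from each triple, one transverse wall that satisfies (1) and satisfies (2) for every $\gamma$ giving this triple.

Let $\cS$ be given by Lemma~\ref{sparse}, invariant under a finite-index subgroup $H_1$. Let $Z_0$ be the component of $Z$ containing $N(V_0)$, and let $Z_0^\circ\subset X$ be the union of its pieces. By Lemma~\ref{chain}, $Z_0^\circ$ is quasiconvex. Let $\cC\subset\cS$ consist of the hyperplanes whose carriers are pieces of $Z_0$. Define $U$ as the set of vertices separated from $o$ by some member of $\cC$. Its complement $R$ is convex, being an intersection of halfspaces.

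\smallskip
\emph{Property (2).} The part of $\gamma$ beyond $V_0$ lies in $U$. We claim that the negative ray from $o$ lies in $R$. Otherwise it crosses some $V\in\cC$. Join a vertex of $\gamma\cap N(V)$ to a vertex of $\gamma\cap N(V_0)$ by a geodesic of $Z_0$. These vertices lie outside $\Omega$ on opposite sides of $I$, so the image of the geodesic passes within $\eta$ of both endpoints of $I$. The portion between these two passages has length at most $\lambda(\ell+2\eta+\lambda)$, so its $r$-neighborhood is inside $\Omega$. It therefore meets no carrier and no bridge, and lies in a single member of $\cA_0$. This contradicts the choice of $I$.

\smallskip
\emph{$U$ is a wall.} The group $H_1$ has finitely many orbits of vertices in $Z$. So the stabilizer $\Sigma\leq H_1$ of $Z_0$ acts cocompactly on $Z_0^\circ$. It permutes the classes into which the hyperplanes of $\cC$ partition the vertices of $X$, and $R$ is one of these classes. Let $S\leq\Sigma$ be the stabilizer of $R$. Two vertices of $R$ in the same $\Sigma$-orbit are in the same $S$-orbit. Hence $S$ acts cocompactly on the intersection of $R$ with any bounded neighborhood of $Z_0^\circ$. For a large enough neighborhood, this intersection contains the endpoints in $R$ of the edges of $\partial U$, and all geodesics between them. So $S$ is quasiconvex and has finitely many orbits in $\partial U$. By properness, $S$ has finite index in $S_U$.

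\smallskip
\emph{$U$ is transverse.} Suppose $c\in S$ has infinite order and preserves an axis $A$. Some $V\in\cS$ cuts $A$. The $\gen c$-orbit of any vertex then meets both sides of $V$. If $V\in\cC$, this is impossible because $R$ is $c$-invariant and lies on one side of $V$. If $V\notin\cC$, no piece of $Z_0$ comes within $r$ of $N(V)$. So the connected image of $Z_0$ lies on one side of $V$, contradicting the $c$-invariance of $Z_0^\circ$.

\smallskip
\emph{Property (1).} Let $A\in\cA_0$. If $A$ is not a piece of $Z_0$, it meets no carrier of a member of $\cC$, so it lies on one side of $U$. Suppose $A$ is a piece of $Z_0$. Take $V\in\cS$ cutting $A$ and an infinite-order $c\in H_1\cap\Stab(A)$. The carriers of all $c^jV$ meet $A$, so these hyperplanes belong to $\cC$. For $j$ large, $c^jV$ separates $o$ from one end of $A$, and $c^{-j}V$ separates $o$ from the other. So all but finitely many vertices of $A$ lie in $U$.
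\end{proof}

\subsection{The cube complex and its fillings}\label{dual}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Take $\cW$ from Proposition~\ref{mainwalls} with $\cA_0=\cA$, and let $Y$ be Sageev's dual $\cat$ cube complex. Hyperplanes $W$ of $Y$ correspond to the partitions of the vertices of $X$ given by the walls $U\in\cW$, so their stabilizers are transverse. Let $K(W)\subset X$ be the neighborhood of $\partial U$ of a fixed radius, large enough that all $K(W)$ are connected subgraphs. It is cocompact under $\Stab(W)$.

If $K(W)$ and $K(W')$ are disjoint, each lies on one side of the other wall. No edge then leaves the intersection of the two remaining sides, so this intersection is empty. Thus
\begin{equation}\label{meet}
K(W)\cap K(W')\neq\varnothing\quad\text{whenever $W$ and $W'$ cross.}
\end{equation}
As the $K(W)$ are uniformly quasiconvex, $H$ acts cocompactly on $Y$ by Sageev's argument \cite{Sageev,HrW}.

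Let $g\in H$ be non-peripheral of infinite order. After passing to a power, $g$ translates a geodesic line, which lies in no bounded neighborhood of an axis. Take $U$ from Proposition~\ref{mainwalls}(2). The walls $g^jU$ give distinct partitions, and the number of them separating a vertex $x$ of the line from $g^nx$ tends to infinity with $n$. So $g$ fixes no vertex of $Y$. An edge stabilizer therefore contains no non-peripheral element of infinite order, and it contains no peripheral element by transversality. Hence edge stabilizers are finite.

The walls with a boundary edge in $A_i$ form finitely many $P_i$-orbits, and each has a side meeting $A_i$ in a finite set. So boundedly many walls separate any two vertices of $A_i$. Thus $P_i$ has bounded orbits in $Y$ and fixes a point. Since edge stabilizers are finite, this point is a vertex, and it is the only point fixed by any infinite subgroup of $P_i$. Finally, a non-elementary subgroup of $H$ contains non-peripheral elements of infinite order, so vertex stabilizers are finite or two-ended. The infinite ones are therefore the conjugates of the $P_i$.
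\end{proof}

We keep the notation $Y$ and $K(W)$. A vertex of $Y$ is \emph{singular} if its stabilizer is infinite. Theorem~\ref{B}(2) follows from the next lemma and Theorem~\ref{fill}(1).

\begin{lm}\label{quotient}
For long fillings, $N$ acts freely on $Y$ away from the singular vertices, and $\overline Y=N\backslash Y$ is a $\cat$ cube complex on which $\overline H$ acts properly and cocompactly.
\end{lm}

\begin{proof}
The stabilizers of points other than singular vertices are finite and fall into finitely many conjugacy classes. By Theorem~\ref{fill}(1), $N$ meets them trivially. So $\overline Y$ is a cube complex, and the link of the image of a vertex $y$ is the quotient of the link of $y$ by $N\cap\Stab(y)$.

The link of the vertex fixed by $P_i$ is a locally finite flag complex, on which $P_i$ acts properly and cocompactly. For long fillings, every non-trivial element of $N\cap P_i=N_i$ moves each vertex of this link a distance at least $4$. The quotient link is then a finite flag complex. As $N$ is generated by elements with fixed points, $\overline Y$ is simply connected \cite{Armstrong}. Hence it is $\cat$. The action of $\overline H$ is cocompact with finite stabilizers.
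\end{proof}

\section{Linearity}

Fix a prime $p$ and a transcendental number $\xi\in\RR$. Let $\cO\subset\RR$ be the localization of $\ZZ[\xi]$ at the prime ideal $(p)$. It is a discrete valuation ring, in which an integer polynomial in $\xi$ is a unit as soon as one coefficient is prime to $p$. Let $\tau$ be an indeterminate. We shall prove the following, in the notation of Section~\ref{bipartite}.

\begin{pro}\label{mainprop}
If every white vertex group is tame of modulus prime to $p$, then $G$ embeds in $\GL_d(\cO[\tau])$ for some $d$.
\end{pro}

\subsection{Representations by reflections}

An $\cO$-valued function $\kappa$ of two variables has \emph{finite rank} if $\kappa(W,W')=\sum_{j=1}^na_j(W)b_j(W')$ for some $\cO$-valued functions $a_j,b_j$. Sums and products of such functions have finite rank.

\begin{lm}\label{tits}
Let a group $G'$ act on a $\cat$ cube complex that has at least one edge, with trivial edge stabilizers and finitely many orbits of hyperplanes. Assume that crossing hyperplanes lie in distinct orbits. Let $\kappa\geq0$ be an invariant finite-rank function on ordered pairs of hyperplanes, which is zero on equal or crossing pairs and positive on osculating pairs. Then $G'$ embeds in $\GL_d(\cO[\tau])$ for some $d$.
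\end{lm}

\begin{proof}
Let $E_0$ be the free $\cO$-module on the orbits $[W]$ of hyperplanes, with trivial $G'$-action. Let $E_1$ be the $\cO$-span of the functions $\kappa(\cdot,W)$. It is a free module of finite rank on which $G'$ acts by translation. Let $\rho_0$ be the resulting action on $E=(E_0\oplus E_1)\otimes\cO[\tau]$. Define vectors and linear forms by
\[e_W=\big([W],\kappa(\cdot,W)\big),\qquad f_W(x,\varphi)=2x_{[W]}-\tau\varphi(W).\]
Thus $f_W(e_{W'})=2\cdot\mathbf 1_{[W]=[W']}-\tau\kappa(W,W')$. This equals $2$ if $W=W'$, and $0$ if $W$ and $W'$ cross. So the maps $r_W(z)=z-f_W(z)e_W$ are involutions, they commute for crossing hyperplanes, and $\rho_0(g)r_W\rho_0(g)^{-1}=r_{gW}$.

If an edge path from $x$ to $y$ crosses $W_1,\dots,W_n$ in order, put $r(x,y)=r_{W_1}\cdots r_{W_n}$. By simple connectivity, this depends only on $x$ and $y$. For each vertex $x$, the formula $\rho_x(g)=r(x,gx)\rho_0(g)$ defines a representation, and $\rho_y=r(y,x)\rho_xr(x,y)$. A non-trivial $g$ moves some vertex, so it suffices to show that $\rho_x(g)\neq1$ when $gx\neq x$.

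Let $z\in E_0$ be the sum of the basis vectors, and let $\varepsilon$ be the form on $E$ summing the $E_0$-coordinates. Then $\rho_0(g)z=z$, $f_W(z)=2$ and $\varepsilon(e_W)=1$. If a geodesic from $x$ to $gx$ crosses $W_1,\dots,W_n$, then
\[\varepsilon(\rho_x(g)z)-\varepsilon(z)=2\sum_{s\geq1}(-1)^s\sum_{i_1<\dots<i_s}\ \prod_{j=1}^{s-1}f_{W_{i_j}}(e_{W_{i_{j+1}}}).\]
A term vanishes if two consecutive hyperplanes in it cross. So only nested sequences contribute. Let $s_0\geq 1$ be the greatest length of such a sequence. The coefficient of $\tau^{s_0-1}$ is
\[-2\sum\ \prod_{j=1}^{s_0-1}\kappa(W_{i_j},W_{i_{j+1}}),\]
summed over nested sequences of length $s_0$. Consecutive hyperplanes in such a sequence are separated by no other hyperplane, so they osculate. The coefficient is therefore negative, and $\rho_x(g)\neq1$.
\end{proof}

\subsection{Finite-index subgroups of the black vertex groups}

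We return to the notation of Section~\ref{walls}.

\begin{lm}\label{black}
For every sufficiently large integer $k$, there is a finite-index $H'\lhd H$ with $H'\cap P_i=\gen{w_i^k}$ for all $i$, such that:
\begin{enumerate}
\item $H'$ acts freely on $Y$ away from the singular vertices, and crossing hyperplanes lie in distinct $H'$-orbits.
\item Suppose $W,W'$ are adjacent to a vertex $y$, and some $H'$-translate of $W'$ equals or crosses $W$. Then $nW'$ equals or crosses $W$ for some $n\in H'\cap\Stab(y)$.
\item Assume $p\nmid k$, and let $\mathcal H$ be a union of at most two $H'$-orbits of hyperplanes. There is a homomorphism $\chi\colon H'\to(\cO,+)$ sending every $gw_i^kg^{-1}$, $g\in H$, to a unit. Moreover, there is a map $\psi\colon\mathcal H\to\cO$ with $\psi(hW)=\psi(W)+\chi(h)$ for $h\in H'$, and with $\psi(W)=\psi(W')$ whenever $W$ and $W'$ cross.
\end{enumerate}
\end{lm}

\begin{proof}
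We first list some subsets of $H$ that $H'$ must avoid. By Proposition~\ref{mainwalls} with $\cA_0=\varnothing$, each $A_i$ is cut by a transverse wall $U_i$. By bounded overlap, $\partial U_i$ and the sets $K(W)$ have uniformly bounded projections to $A_i$. So there is $d>0$ such that no $K(W)$ contains boundary edges of two of the walls $U_i$, $w_i^dU_i$, $w_i^{2d}U_i$.

For $e\in\{d,2d\}$, consider the set of $h\in H$ for which some $K(W)$ contains an edge of $\partial U_i$ while $hK(W)$ contains an edge of $w_i^e\partial U_i$. This set does not contain $1$. The hyperplanes $W$ that occur form finitely many $S_{U_i}$-orbits, so the set is a finite union of products $w_i^eS_{U_i}\,g\Stab(W)\,S_{U_i}$. Let $\Pi$ be the union of these sets and of the sets given by Lemma~\ref{count} for the $U_i$. It does not depend on $k$.

Take $N_i=\gen{w_i^k}$ with $k$ large. By Theorem~\ref{fill} and Lemma~\ref{quotient}, $\overline H$ is hyperbolic and cubulated by $\overline Y$. The image of $\Pi$ in $\overline H$ misses $1$, and is a finite union of products as in Theorem~\ref{sep}. That theorem gives a torsion-free finite-index $Q\lhd\overline H$ disjoint from this image. We can also arrange that:
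\begin{itemize}
\item no hyperplane of $\overline Y$ crosses one of its $Q$-translates;
\item if two hyperplanes of $\overline Y$ osculate, no $Q$-translate of one equals or crosses the other.
\end{itemize}
Indeed, up to conjugacy, these conditions ask $Q$ to avoid finitely many double cosets of hyperplane stabilizers, none containing $1$. Let $H'$ be the preimage of $Q$. Since $Q$ acts freely on $\overline Y$, point stabilizers in $H'$ and in $N$ coincide. This gives $H'\cap P_i=\gen{w_i^k}$ and, with the first condition, Assertion~(1).

For (2), take edges at $y$ dual to $W$ and $W'$. By the second condition, the hyperplanes of $\overline Y$ dual to their images are equal or cross. So these images coincide or span a square. The link in $\overline Y$ is the quotient of the link of $y$ by $N\cap\Stab(y)$, and (2) follows.

For (3), let $A=gA_i$ be an axis, and consider the three walls $gU_i$, $gw_i^dU_i$, $gw_i^{2d}U_i$. As $H'$ is normal and misses $\Pi$, the union of the $K(W)$ over one $H'$-orbit of hyperplanes contains boundary edges of at most one of these walls. So one of them, say $U$, has no boundary edge in $\bigcup_{W\in\mathcal H}K(W)$. This union is $H'$-invariant, so $\psi_U$ is constant on $K(W)$ for each $W\in\mathcal H$. Call this constant $\psi_U(W)$. By \eqref{meet}, crossing members of $\mathcal H$ receive the same value. By Lemma~\ref{count}, $\chi_U(gw_i^kg^{-1})$ divides $k$, so it is prime to $p$.

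Choose such walls $U^1,\dots,U^s$, one for each $H'$-orbit of axes. Then $\chi=\sum_j\xi^j\chi_{U^j}$ and $\psi=\sum_j\xi^j\psi_{U^j}$ have the required properties.
\end{proof}

\subsection{Building the representation}

Assume the hypothesis of Proposition~\ref{mainprop}. Replacing one black vertex group $H_v$ by $H_v*\ZZ$ enlarges $G$ and leaves the white groups unchanged. So we may assume that some black vertex group contains a non-peripheral element of infinite order.

Let $B$ be a white vertex group of modulus $n$, with its normal subgroup $\Lambda\cong\ZZ[1/n]$. For each incident edge group $P$, the subgroup $P\cap\Lambda$ is infinite cyclic and normal in $P$. Let $w_P$ generate it. The $\ZZ[1/n]$-span of $w_P$ is $m_P\Lambda$, for some $m_P$ prime to $n$. Replacing $\Lambda$ by $\operatorname{lcm}(m_P)\Lambda$, we may assume that every $w_P$ generates $\Lambda$ as a $\ZZ[1/n]$-module.

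Let $k\neq p$ be a prime that divides no modulus, and is large enough for Lemma~\ref{black} to apply to every $(H_v,\cP_v)$ with the elements $w_P$. We obtain subgroups $H_v'\lhd H_v$. Each $B/k\Lambda$ is virtually free. Let $B'\lhd B$ be the preimage of one of its free normal subgroups of finite index. Then $B'=k\Lambda\rtimes F$ with $F$ free, and
\[B'\cap P=\gen{w_P^k}=H_v'\cap P\]
for each edge group $P$ joining $B$ to $H_v$. So $G$ maps to the fundamental group of a graph of the finite groups $H_v/H_v'$ and $B/B'$, which is virtually free. Pulling back a free normal subgroup of finite index gives $G'\lhd G$ with $G'\cap H_v=H_v'$ and $G'\cap B=B'$. For a vertex $x$ of $T$, write $G'_x$ for its stabilizer in $G'$. For a white vertex $y$, let $\Lambda_y\lhd G'_y$ be the corresponding conjugate of $k\Lambda$. It contains the $G'$-stabilizers of all edges at $y$.

For each black vertex $v$ of $T$, take a copy $Y_v$ of the cube complex of Section~\ref{dual}, equivariantly. The edges of $T$ at $v$ correspond bijectively to the singular vertices of $Y_v$. For each white vertex $y$, identify the singular vertices corresponding to the edges at $y$ to a single vertex, also called $y$. The resulting tree of cube complexes $\mathbf Y$ is $\cat$, has an edge, and carries a cocompact action of $G$. Each hyperplane lies in a single $Y_v$. By Lemma~\ref{black}(1), $G'$ has trivial edge stabilizers and crossing hyperplanes lie in distinct $G'$-orbits. For vertices $y$ of $\mathbf Y$ that are not white, put $\Lambda_y=1$.

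Let $M\lhd G'$ be generated by the $G'_v$ for $v$ black and the $\Lambda_y$ for $y$ white. Then $G'/M$ is the fundamental group of a finite graph of free groups with trivial edge groups, and its Bass-Serre tree is $M\backslash T$. In particular, $M\cap G'_y=\Lambda_y$ for $y$ white, and $G'/M$ is free. Fix a homomorphism $\Phi\colon G'\to\SL_2(\ZZ)$ with kernel $M$.

Let $\Aff(\cO)=\cO\rtimes\cO^\times$ be the affine group of $\cO$.

\begin{lm}\label{affine}
Let $v$ be a black vertex, and let $\mathcal H$ be the union of the $G'$-orbits of two hyperplanes of $Y_v$. There are a homomorphism $\theta\colon G'\to\Aff(\cO)$ and a $\theta$-equivariant map $\psi\colon\mathcal H\to\cO$ such that:
\begin{enumerate}
\item $\theta(G'_v)$ consists of translations.
\item $\theta$ sends every non-trivial element of every $\Lambda_y$ to a non-trivial translation.
\item $\psi(W)=\psi(W')$ whenever $W$ and $W'$ cross.
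\end{enumerate}
\end{lm}

\begin{proof}
We define $\theta$ on the graph of groups $G'\backslash T$. On $G'_v$, use translations by the homomorphism $\chi$ that Lemma~\ref{black}(3) provides for the hyperplanes of $\mathcal H$ in $Y_v$. On the other black groups, use Lemma~\ref{black}(3) with the empty set of hyperplanes. On a white group $k\Lambda\rtimes F$, identify $k\Lambda$ with $\ZZ[1/n]\subset\cO$. The group $F$ acts on it by units of $\ZZ[1/n]$, which gives a homomorphism to $\Aff(\cO)$.

In every case, generators of the incident edge groups go to translations by units of $\cO$. Any two such translations are conjugate in $\Aff(\cO)$. So we can conjugate the vertex homomorphisms along a maximal tree rooted at $v$, and choose images of the stable letters, so that all relations hold. This defines $\theta$ satisfying (1) and (2). An element of $G'$ carrying a hyperplane of $Y_v$ into $Y_v$ lies in $G'_v$. Hence the map $\psi$ of Lemma~\ref{black}(3) extends equivariantly to $\mathcal H$, and (3) holds.
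\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
By inducing representations, it suffices to embed $G'$. We construct a function $\kappa$ as in Lemma~\ref{tits} for the action on $\mathbf Y$, working separately on each product $O\times O'$ of two $G'$-orbits of hyperplanes. If $O\times O'$ contains no equal or crossing pair, set $\kappa=1$ there.

Otherwise, both orbits meet some $Y_v$. Take $\theta$ and $\psi$ from Lemma~\ref{affine} for $\mathcal H=O\cup O'$. For $W\in\mathcal H$ lying in $gY_v$ with $g\in G'$, let $\Phi(W)=\Phi(g)$, and let $\sigma(W)\in\cO^\times$ be the linear part of $\theta(g)$. Both are well defined. For $(W,W')\in O\times O'$, set
\[\kappa(W,W')=\left(\frac{\psi(W)-\psi(W')}{\sigma(W)}\right)^2+\big\|\Phi(W)^{-1}\Phi(W')-\mathrm{Id}\big\|^2,\]
where $\|\cdot\|^2$ is the sum of the squares of the entries. This function is non-negative, invariant and of finite rank. Equal or crossing hyperplanes lie in the same translate of $Y_v$ and have the same value of $\psi$, so $\kappa$ vanishes on such pairs.

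Now let $W\in O$ and $W'\in O'$ osculate at a vertex $y$. By invariance, assume $W\subset Y_v$ and $W'\subset gY_v$ with $g\in G'$. If $g\notin M$, the second term of $\kappa(W,W')$ is positive. So suppose $g\in M$.

We first find $a\in\Lambda_y$ with $a^{-1}W'\subset Y_v$. If $gv=v$, take $a=1$. Otherwise $y$ is a white vertex adjacent in $T$ to both $v$ and $gv$. The two edges joining them to $y$ have the same endpoints in the tree $M\backslash T$. So one is carried to the other by some $a\in M\cap G'_y=\Lambda_y$.

The hyperplanes $W$ and $a^{-1}W'$ of $Y_v$ are both adjacent to $y$. By our assumption on $O\times O'$, some $G'_v$-translate of the second equals or crosses the first. Apply Lemma~\ref{black}(2), and note that the stabilizer of $y$ in $G'_v$ lies in $\Lambda_y$. We obtain $b\in\Lambda_y$ such that $bW'$ equals or crosses $W$. Since $W$ and $W'$ osculate, $b\neq1$. Hence $\theta(b)$ is a non-trivial translation, and
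\[\psi(W)=\psi(bW')=\theta(b)\big(\psi(W')\big)\neq\psi(W').\]
So $\kappa(W,W')>0$, and Lemma~\ref{tits} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Malcev's theorem gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear. If (1) holds, every white group is tame by Proposition~\ref{tame}. Choose $p$ dividing no modulus. Proposition~\ref{mainprop} gives (3), since $\cO[\tau]$ embeds in $\RR$.

Assume (1), and suppose $G$ contains no $BS(1,n)$ with $p\mid n$. Then $p$ divides no modulus. So $G$ embeds in $\GL_d(R)$ for a finitely generated subring $R\subset\cO[\tau]$. As $p$ is not a unit in $R$, it lies in a maximal ideal $\mathfrak m$. The rings $R/\mathfrak m^j$ are finite, and $\bigcap_j\mathfrak m^j=0$ by Krull's theorem. So the congruence subgroup of level $\mathfrak m$ has finite index and is residually $p$-finite. Conversely, suppose $G$ contains $BS(1,n)$ with $p\mid n$. Every finite-index subgroup then contains elements $a\neq1$ and $t$ with $tat^{-1}=a^{n^j}$ for some $j\geq1$, and $a$ dies in every finite $p$-quotient.

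Finally, let $G$ be torsion-free. The generator $a$ of a non residually finite Baumslag-Solitar group is very unbalanced, so $(4)\Rightarrow(1)$. Assume (1), and suppose $g$ is very unbalanced, with $hg^mh^{-1}=g^n$. Comparing translation lengths shows that $g$ is elliptic in $T$. The vertices fixed by some non-trivial power of $g$ form a subtree invariant under $g$ and $h$. It contains at most one white vertex, because distinct edges at a black vertex have stabilizers with finite intersection. It cannot be a single black vertex, since $g^m$ and $g^n$ are not conjugate in a hyperbolic group. So $g$ and $h$ lie in a common white group $B$, which is tame.

If the modulus is $1$, then $g$ has finite order in the virtually free group $B/\Lambda$. A power of $g$ thus lies in $\Lambda\cong\ZZ$, which forces $|m|=|n|$. Otherwise $B$ is an ascending HNN-extension of $\ZZ$, and has no very unbalanced element by \cite[Lemma~3.5]{AM}. Both cases are contradictory, so (4) holds.
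\end{proof}

\begin{rem}
For free vertex groups, the components of the labeled graph $\Gamma$ of \cite[Section~4]{AM} describe the white groups. So the test on $\Gamma$ given there for residual finiteness also decides linearity, and $\Gamma$ determines the primes for which $G$ is virtually residually $p$-finite.

Residual $p$-finiteness itself is not determined by $\Gamma$. For both $\gen{a,b,t\mid tat^{-1}=b}$ and $\gen{a,b,t\mid tat^{-1}=[a,b]}$, the graph $\Gamma$ is a segment with both labels $1$. The first group is free, whereas $a$ dies in every nilpotent quotient of the second.
\end{rem}

\begin{rem}\label{sharp}
The hypotheses of Theorem~\ref{A} cannot be dropped.
\begin{itemize}
\item \emph{Hyperbolicity.} Wise's group $\gen{a,b,s,t\mid [a,b],\ sas^{-1}=tbt^{-1}=(ab)^2}$ is a double HNN-extension of the special group $\ZZ^2$ along cyclic subgroups. It is $\cat$ and non-Hopfian \cite{Wise96}. So it has no very unbalanced element and its Baumslag-Solitar subgroups are residually finite, yet it is not residually finite.
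\item \emph{Cubulation.} There are non-linear hyperbolic groups \cite{Kapovich}.
\item \emph{Torsion-freeness in \textup{(4)}.} In the linear group $BS(1,2)\times\ZZ/2$, the element $g=(a,1)$ satisfies $tg^2t^{-1}=g^4$ and $tgt^{-1}\neq g^2$.
\item \emph{Finiteness of the graph.} The group $\gen{b,a_0,a_1,\dots\mid a_{i+1}^2=a_i,\ [a_0,b]}$ splits as an infinite graph of cyclic groups. It maps to $\ZZ[1/2]$ injectively on vertex groups. Hence it has no very unbalanced element, and no non-trivial element with roots of all orders. In a finite quotient $a_1$ has odd order, so it lies in $\gen{a_0}$, and the non-trivial element $[a_1,b]$ dies. This answers negatively the question on infinite graphs at the end of \cite{AM}.
\end{itemize}
\end{rem}

Our representations use transcendental entries, and our construction of walls uses hyperbolicity. We do not know the answers to the following.

\begin{q}
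Are the residually finite groups of Theorem~\ref{A} linear over $\QQ$?
\end{q}

\begin{q}
Is every residually finite group that splits as a finite graph of virtually compact special groups with cyclic edge groups linear?
\end{q}

\end{document}
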